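\documentclass{article}

\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}[lem]{Definition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{fait}[lem]{Fact}

\newcommand{\proof}{\noindent{\bf Proof.}~}
\newcommand{\qed}{\ \hfill$\square$\bigskip}
\newcommand{\ad}{\mathrm{ad}}
\renewcommand{\o}{^\circ}

\title{Commutators and subnormal subgroups\\ in groups definable in o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Baro, Jaligot, and Otero on the definability of commutator subgroups in groups definable in o-minimal structures, including their bound on the commutator width. By working with subnormal subgroups, we replace the successive reductions of the original argument by the choice of one minimal subgroup. No structure theory of nilpotent or solvable groups is needed.
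\end{abstract}

{\em MSC2020}: 03C64; 20F12, 20E15, 03C60.

\section{Introduction}

In groups of finite Morley rank, commutator subgroups are shown to be definable by means of Zilber's indecomposability theorem \cite[Section 5.4]{BN}. Groups definable in o-minimal structures also have a dimension and a chain condition, but Zilber's theorem fails for them. Indeed, Conversano found a definably connected central extension of $\mathrm{PSL}_2(\mathbb{R})$ whose derived subgroup is not definable \cite[Example 3.1.7]{Con}. Baro, Jaligot, and Otero \cite{BJO} proved that such extensions are the only source of trouble, in a sense made precise by the following definition.

A definable group is {\em definably simple} if it is nonabelian and its only definable normal subgroups are itself and $1$. A {\em definable section} of $G$ is a group $H/K$ with $K\trianglelefteq H\leq G$ definable.

\begin{defi}
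A group $G$ definable in an o-minimal structure satisfies {\em the assumption $(*)$} if $L'$ is definable for each definably connected definable section $L$ of $G$ such that $Z(L)$ is infinite and $L/Z(L)$ is infinite and definably simple.
\end{defi}

We prove their theorem in the following form.

\begin{theo}\label{main}
Let $A$ and $B$ be definable subgroups, each normalizing the other, of a group $G$ definable in an o-minimal structure. Suppose that $D=(A\cap B)\o$ satisfies $(*)$. Then $[A,B]$ is definable and
$$[A,B]\o=[A\o,B][A,B\o].$$
If $D$ is solvable, then each element of $[A,B]\o$ is a product of at most $\dim([A,B]\o)$ commutators $[a,b]$ with $(a,b)$ in $A\o\times B$ or in $A\times B\o$.
\end{theo}

In \cite[Theorem 1.3]{BJO} the assumption $(*)$ is made on $A\o B\o$, and the bound is stated for $A\o$ or $B\o$ solvable. As $D\leq A\o\cap B\o$, Theorem \ref{main} contains that statement. (All our references to \cite{BJO} are to the arXiv version.)

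The proof in \cite{BJO} has three stages, according to whether both, one, or neither of $A$ and $B$ is assumed definably connected. In the first stage three reductions lead to the case $A=B$. The solvable case is then settled with the Fitting subgroup and Edmundo's Lie--Kolchin--Mal'cev theorem, and the nonsolvable case with the solvable radical and the decomposition of semisimple groups. Baro later showed that Edmundo's theorem can be avoided \cite[final remark of Section 4]{Baro}. His variant, the simplest we know of, keeps the same reductions.

Our argument has a single stage. The main point is that a definably connected subgroup need only be {\em subnormal} for its normal closure to be definable, with the right bound on the number of factors (Lemma \ref{closure}). We are therefore free to take a minimal definable subnormal subgroup containing a suitable set of commutators. If it is abelian, it contains an infinite definable subgroup made of commutators. If not, it is definably simple modulo its center, simply because its normal subgroups are again subnormal (Proposition \ref{dichotomy}). Either way we can factor out a normal closure and use induction. This dispenses with the reduction to $A=B$, with radicals, and with the decomposition of semisimple groups.

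One deep result on o-minimal groups remains, and it is also used in \cite{BJO}: the description of definably simple groups by Peterzil, Pillay, and Starchenko. We need it only for nonsolvable $D$, to see that these groups have finite commutator width.

We retain several ideas from \cite{BJO}: the use of commutator maps as homomorphisms, products of maximal dimension, the addition of widths along a quotient, the treatment of a finite center, and the appeal to Baer's theorem. Lemma \ref{closure} adapts the classical argument for Wielandt's theorem on joins of subnormal subgroups \cite{Wie}.

Section \ref{SecGroups} fixes notation. Section \ref{SecDcc} uses only the chain condition, and Section \ref{SecDim} only the dimension. O-minimality enters in Section \ref{SecOmin}. We prove Theorem \ref{main} in Section \ref{SecMain} and record two by-products in Section \ref{SecRem}.

\section{Commutators in arbitrary groups}\label{SecGroups}

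We write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$, so that
\begin{equation}\label{ids}
[a,bc]=[a,c][a,b]^c,\qquad [ab,c]=[a,c]^b[b,c],\qquad [b,a]=[a^b,b^{-1}].
\end{equation}
For an element $x$ and a subgroup $H$ of a group $G$, let
$$\ad_x(H)=\{[x,h]~|~h\in H\}.$$
For a subset $X$ containing $1$, we denote by $X^n$ the set of products of at most $n$ elements of $X$, with $X^0=\{1\}$. When $X$ is the set of all commutators of $G$ we write $[G,G]_n$ instead.

\begin{fait}\label{Baer}
{\bf (Baer; see \cite{Ros})} If $A$ and $B$ are normal subgroups of a group and the set $\{[a,b]~|~a\in A,\ b\in B\}$ is finite, then $[A,B]$ is finite.
\end{fait}

A subgroup $U$ is {\em subnormal} in $G$ if there is a finite chain $U=U_0\trianglelefteq U_1\trianglelefteq\cdots\trianglelefteq U_r=G$. This relation is transitive. If $U$ is subnormal in $G$, $U\leq L\leq G$, and $N\trianglelefteq L$, then $NU$ is subnormal in $L$, as witnessed by the groups $N(U_i\cap L)$. The terms of such chains will never be required to be definable.

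\section{Groups with $dcc$}\label{SecDcc}

From here on, {\em connected} means definable and without proper definable subgroups of finite index. Connectedness is preserved by definable homomorphic images and by definable extensions. In particular, if $N$ and $U$ are connected and $U$ normalizes $N$, then $NU$ is connected. A nontrivial connected group is infinite.

In this section $G$ is a group, definable in some structure, with the descending chain condition ($dcc$) on definable subgroups. Each definable subgroup $V$ then has a least definable subgroup of finite index, $V\o$. It is the largest connected subgroup of $V$, and so it is normalized by $N_G(V)$.

\begin{lem}\label{component}
Let $x\in G$, let $V\leq G$ be definable, and let $H$ be a connected subgroup normalizing $V$. If $\ad_x(H)\subseteq V$, then $\ad_x(H)\subseteq V\o$.
\end{lem}
\proof
For $h\in H$ we have $(xV)^h=x[x,h]V=xV$. So $H$ permutes by conjugation the finitely many left cosets of $V\o$ contained in $xV$. The stabilizer of $xV\o$ is definable and of finite index, hence equal to $H$. Thus $x^h\in xV\o$ for all $h\in H$.
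\qed

Given definable normal subgroups $A$ and $B$ of $G$, put
$$X(A,B)=\{[a,b]~|~(a,b)\in (A\o\times B)\cup(A\times B\o)\}.$$
This subset of $A\cap B$ is invariant under conjugation, and it generates the normal subgroup $[A\o,B][A,B\o]$.

\begin{prop}\label{dichotomy}
Suppose that $X=X(A,B)\neq\{1\}$. Then $A\cap B$ has a nontrivial connected subgroup $U$, subnormal in $G$, such that either
\begin{itemize}
\item[$(a)$] $U\subseteq X$, or
\item[$(b)$] $U/Z(U)$ is definably simple, and no proper definable subgroup of $U$ contains $U'$.
\end{itemize}
\end{prop}
\proof
Let $V$ be a definable subgroup of $A\cap B$. Call a pair $(x,H)$ a {\em witness} for $V$ if
\begin{itemize}
\item $H$ is a connected subgroup normalizing $V$,
\item $x\in A$ and $H\leq B$, or $x\in B$ and $H\leq A$, and
\item $\{1\}\neq\ad_x(H)\subseteq V$.
\end{itemize}
For such a pair $\ad_x(H)\subseteq X$; when $x\in B$ and $H\leq A$ this uses the last identity in (\ref{ids}).

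Since $X\neq\{1\}$, the group $A\cap B$ has a witness of the form $(a,B\o)$ or $(b,A\o)$. By the $dcc$, choose $V$ minimal among the definable subgroups of $A\cap B$ which are subnormal in $G$ and have a witness. Let $(x,H)$ be a witness for $V$. By Lemma \ref{component} it is also one for $V\o$, so $V$ is connected.

\medskip
\noindent{\bf Case $V$ abelian.}
We may assume that $H$ centralizes $V$. Indeed, if some $h\in H$ does not, then $(h,V)$ is a witness for $V$, and we use it instead. By (\ref{ids}), the map $h\mapsto[x,h]$ is now a definable homomorphism from $H$ to $V$. Its image $U=\ad_x(H)$ is nontrivial, connected, and normal in $V$, and it satisfies $(a)$.

\medskip
\noindent{\bf Case $V$ nonabelian.}
Let $y\in V\setminus Z(V)$. The pair $(y,V)$ is a witness for every definable normal subgroup of $V$ containing $\ad_y(V)$. So, by minimality,
\begin{center}
no proper definable normal subgroup of $V$ contains $\ad_y(V)$.
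\end{center}
A normal subgroup containing $y$ contains $\ad_y(V)$. As $y$ was arbitrary, all proper definable normal subgroups of $V$ are central. Also $\ad_y(V)\not\subseteq Z(V)$, so $V/Z(V)$ is nonabelian, and hence definably simple. Finally, a subgroup of $V$ containing $V'$ is normal and contains $\ad_y(V)$. Thus $U=V$ satisfies $(b)$.
\qed

\section{Groups with a dimension}\label{SecDim}

We say that a definable group $G$ {\em has a dimension} if a natural number $\dim(H)$ is attached to each definable subgroup $H$, in such a way that $K\leq H$ implies $\dim(K)\leq\dim(H)$, with equality exactly when $K$ has finite index in $H$. Definable quotients inherit a dimension through the formula $\dim(H/N)=\dim(H)-\dim(N)$.

\begin{lem}\label{closure}
Let $G$ be a group with a dimension and $U$ a connected subnormal subgroup. Then the normal closure $N$ of $U$ in $G$ is definable and connected, and it is a product of at most $\dim(N)$ conjugates of $U$.
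\end{lem}
\proof
Consider the connected subnormal subgroups $N$ of $G$ which are products of at most $\dim(N)$ conjugates of $U$. The trivial group is one, as the empty product. Take such an $N$ of maximal dimension, with a chain
$$N=N_0\trianglelefteq N_1\trianglelefteq\cdots\trianglelefteq N_r=G.$$

Suppose that $N\trianglelefteq N_i$, and let $U^g$ be a conjugate of $U$ contained in $N_i$. The group $NU^g$ is connected, and it is subnormal in $N_i$, hence in $G$. If it were larger than $N$, it would have dimension at least $\dim(N)+1$, contradicting the choice of $N$. So $U^g\leq N$, and therefore
$$N=\langle\, U^g~|~g\in G,\ U^g\leq N_i\,\rangle.$$
If $i<r$, then $N_{i+1}$ normalizes $N_i$ and so permutes these conjugates, which gives $N\trianglelefteq N_{i+1}$.

By induction the last displayed equality holds for $i=r$, where it says that $N$ is the normal closure of $U$.
\qed

\section{Groups definable in o-minimal structures}\label{SecOmin}

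A group definable in an o-minimal structure has the $dcc$ \cite[Remark 2.13]{Pil}, and its definable sections can be identified with definable groups \cite[Theorem 7.2]{Edm}. The o-minimal dimension is additive and vanishes exactly on finite sets \cite[Chapter 4, \S1]{vdD}, so it is a dimension in the above sense. Beyond these basic properties we use only the following.

\begin{fait}\label{PPS}
{\bf \cite[Theorem 5.1]{PPS}} An infinite definably simple group definable in an o-minimal structure is elementarily equivalent, as a pure group, to a simple real Lie group, that is, a connected centerless Lie group with simple Lie algebra.
\end{fait}

The next lemma is known. In \cite[Fact 6.3]{BJO} it is deduced from two separate results, for definably compact groups and for the others. Two standard arguments on Lie groups cover all cases at once.

\begin{lem}\label{simple}
If $S$ is an infinite definably simple group definable in an o-minimal structure, then $S=[S,S]_n$ for some $n$.
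\end{lem}
\proof
For fixed $n$ the conclusion is a first-order sentence, so by Fact \ref{PPS} we may assume that $S$ is a simple Lie group. Then $S$ has a Cartan decomposition
$$S=K\exp(\mathfrak{a})K.$$
Here $K$ is a compact subgroup, $\mathfrak{a}$ is an abelian subalgebra (zero if $S$ is compact), and the Weyl group $W=N_K(\mathfrak{a})/C_K(\mathfrak{a})$ is finite and fixes no nonzero vector of $\mathfrak{a}$ \cite[6.31, 6.53, 6.57, 7.39]{Kna}.

As $S$ is connected with perfect Lie algebra, $S=S'=\bigcup_j[S,S]_j$. Each $[S,S]_j$ is a countable union of compact sets, so one of them has nonempty interior by Baire's theorem. Finitely many of its translates by elements of $S=S'$ cover $K$. Hence $K\subseteq[S,S]_m$ for some $m$.

Now let $u\in\mathfrak{a}$ and $v=u/|W|$. The vector $\sum_{w\in W}wv$ is fixed by $W$, so it is zero, and
$$\exp(u)=\prod_{w\in W}\exp(v)\exp(-wv).$$
Each factor is a commutator $[\exp(-v),k]$ with $k\in N_K(\mathfrak{a})$. Thus we may take $n=2m+|W|$.
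\qed

\begin{lem}\label{central}
Let $U$ be a connected group definable in an o-minimal structure and satisfying $(*)$. If $U/Z(U)$ is definably simple, then $U'$ is definable.
\end{lem}
\proof
The group $U/Z(U)$ is connected and nontrivial, hence infinite. If $Z(U)$ is infinite, apply $(*)$ to $U$ itself. Suppose $Z(U)$ finite. Lemma \ref{simple} gives $U=[U,U]_nZ(U)$ for some $n$. Then $U'=[U,U]_n\,(U'\cap Z(U))$ is a finite union of translates of a definable set.
\qed

\section{Main theorem}\label{SecMain}

\noindent{\bf Proof of Theorem \ref{main}.}
Replacing $G$ by $AB$, we have $A$ and $B$ normal in $G$. Put
$$X=X(A,B)\quad\mbox{and}\quad C=\langle X\rangle=[A\o,B][A,B\o].$$
We show by induction on $\dim(G)$ that $[A,B]$ is definable, that $[A,B]\o=C$, and that $C=X^{\dim(C)}$ if $D$ is solvable.

If $X=\{1\}$, then by (\ref{ids}) a commutator $[a,b]$ with $a\in A$ and $b\in B$ depends only on the cosets $A\o a$ and $B\o b$. So $[A,B]$ is finite by Fact \ref{Baer}, and all three assertions hold.

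Otherwise let $U$ be given by Proposition \ref{dichotomy}. Being connected, it lies in $D$. In case $(a)$ we have $U\subseteq X$. In case $(b)$ the group $U'$ is definable by Lemma \ref{central}, so $U=U'\leq[A\o,B]$. In both cases $U\leq C$. By Lemma \ref{closure}, the normal closure $N$ of $U$ in $G$ is a nontrivial connected subgroup of $C\cap D$.

The subgroups $A/N$ and $B/N$ of $G/N$, and their intersection, have connected components $A\o/N$, $B\o/N$, and $D/N$. In particular $X(A/N,B/N)$ is the image of $X$. Moreover $D/N$ satisfies $(*)$, as its definable sections are definable sections of $D$. By induction, $[A,B]/N$ is definable with connected component $C/N$. Hence $[A,B]$ and $C$ are definable, and $C$ has finite index in $[A,B]$. Since $N$ and $C/N$ are connected, so is $C$. Thus $[A,B]\o=C$.

Suppose finally that $D$ is solvable. Then $U\neq U'$, so we are in case $(a)$. All conjugates of $U$ lie in $X$, and Lemma \ref{closure} gives $N\subseteq X^{\dim(N)}$. With the induction hypothesis we get
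$$C=X^{\dim(C/N)}N\subseteq X^{\dim(C/N)+\dim(N)}=X^{\dim(C)},$$
as required.
\qed

\section{Further remarks}\label{SecRem}

\begin{rem}
When $(A\cap B)\o$ is solvable, all conclusions of Theorem \ref{main} hold in any group with the $dcc$ and a dimension, and $(*)$ need not be assumed.
\end{rem}
\proof
O-minimality and $(*)$ were used, beyond the $dcc$ and the dimension, only in case $(b)$ of Proposition \ref{dichotomy}. So it is enough to see that a definably simple group $S$ with the $dcc$ is not solvable. If it were, it would have a nontrivial abelian normal subgroup $E$. The normal subgroup $C_S(E)$ is definable by the $dcc$ and contains $E$, so it equals $S$. Then $Z(S)\neq1$, whence $S$ is abelian, a contradiction.
\qed

For connected subgroups $A$ and $B$ of a solvable group, Baro obtained the definability and connectedness of $[A,B]$ in a similar axiomatic setting \cite[final remark of Section 4]{Baro}. He uses centralizers in the same way, and attributes this device to Peterzil, Pillay, and Starchenko.

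Our last remark concerns \cite[Question 5.3]{BJO}, which asks about the group generated by connected subgroups of a nilpotent group when they do not normalize each other.

\begin{rem}
In a group with a dimension, let $J$ be generated by a family of connected subgroups, each subnormal in $J$ (as is automatic if $J$ is nilpotent). Then $J$ is definable and connected.
\end{rem}
\proof
Repeat the proof of Lemma \ref{closure} with $J$ in place of $G$, and with the $J$-conjugates of the members of the family in place of the conjugates of $U$. The definability of $G$ served only to bound the dimensions, and here the ambient group provides the bound.
\qed

\end{document}
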